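\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\cusp}{\mathrm{cusp}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
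\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fu}{\mathfrak{u}}

\begin{document}

\title{Coverings of Hecke graphs in the cusp: an adelic proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kashyap and Zveryk showed that, deep in the cusp of $\Bun_G$ and under regularity hypotheses, forgetting part of a level structure is a covering of Hecke graphs whose monodromy lies in a subquotient of a finite torus. We give a short self-contained proof. In the cusp, a Hecke graph is the quotient of the product of a local graph and a set by a commutative group. The covering property and the monodromy then follow from one formula for the lift of an edge. The argument needs less depth and one regularity hypothesis fewer than the original. It also measures how the covering property fails for irregular ramification.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

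Fix a finite field $k$, a connected split reductive $k$-group $G$ with Borel subgroup $B=TU$, and a smooth projective geometrically connected curve $X$ over $k$, with function field $F$ and adele ring $\AA$. The Hecke modifications of a given type $\mu$ at a closed point $x$ turn the set of $G$-bundles on $X$ into a directed graph. One obtains a larger graph by equipping the bundles with level structures, that is, with reductions to prescribed subgroups $H^y\subset G$ along an effective divisor. This paper compares the graphs attached to different divisors in the region where the bundles are very unstable.

For $\PGL_2$ without ramification, this region was described by Lorscheid \cite{Lor13}, following Serre's study of quotients of trees \cite[Chapter II]{Ser80}. Kashyap and Zveryk treated general $G$, with principal level structures in \cite{KZ26a} and with arbitrary subgroups $H^y$ in \cite{KZ26b}. The main theorem of \cite{KZ26b} says that the forgetful map is a covering in the cusp, and bounds its monodromy. Their proof starts by splitting the Harder--Narasimhan reduction and finding the image of the automorphism group of a bundle on the divisor, using results of \cite{KZ26a}. It then controls the incoming edges by a double count and a lifting argument for automorphisms. A further argument, which composes modifications around a loop, bounds the monodromy.

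We replace these steps by a single identification. In the cusp, the group $G(F)$ in the adelic description of the graph can be exchanged for $T(F)U(\AA)$. The quotient by $U(\AA)$ is a product of a factor at $x$ and a factor away from $x$. Edges change only the first factor, and the forgetful map changes only the second. It remains to divide by the commutative group $T(F)$, whose stabilizers are exactly the groups that occur in the theorem.

\subsection{Main results}

Let $D=\sum_y d_y[y]=D_1+D_2$, where $D_1$ and $D_2$ are effective, have disjoint supports, and $x\notin\supp D_1$. Put $D_2':=D_2-d_x[x]$. We say that a bundle lies in the cusp if it has a $B$-reduction whose root line bundles $\cL_\alpha$ satisfy
\begin{equation}\label{eq:cusp}
\deg\cL_\alpha>\max\{\,2g_X-2+\deg D,\ m_\alpha\deg x\,\}
\qquad\text{for all positive roots }\alpha.
\end{equation}
Here $g_X$ is the genus, and $m_\alpha\ge0$ is the maximum of $\alpha$ on the Weyl orbit of $\mu$. Let $\Gamma_D^\cusp$ and $\Gamma_{D_2}^\cusp$ be the full subgraphs of the Hecke graphs of levels $D$ and $D_2$ lying over these bundles.

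In a trivialization of the $B$-reduction, a level structure over a divisor $E$ is described by an element $\tau\in G(\cO_E)$. Following \cite{KZ26b}, we attach to it the group
\begin{equation}\label{eq:torus}
T_E(\tau):=T(k)\cap\tau\,\cH(\cO_E)\,\tau^{-1}\,U(\cO_E),
\qquad
\cH(\cO_E):=\prod_{y\in\supp E}H^y(\cO_y/\pi_y^{d_y}).
\end{equation}
For $E=0$ this is $T(k)$. The ramification is {\bfseries regular over $E$} if $T_E(\tau)$ is the same for all $\tau$, and we then write $T_E$. The group $T(k)$ acts on $\Gamma_D^\cusp$ by moving the level structure over $D_1$; see Section~\ref{ss:product}.

\begin{theorem}\label{t:main}
Assume that the ramification is regular over $D_2$. Let $C$ be a connected component of $\Gamma_{D_2}^\cusp$, and let $\tau$ describe the level structure of one of its vertices.
\begin{enumerate}[label=(\roman*)]
\item The forgetful map $p:\Gamma_D^\cusp\to\Gamma_{D_2}^\cusp$ is a covering of directed graphs.
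\item Its monodromy over $C$ is given by a homomorphism $\pi_1(C)\to T_{D_2'}(\tau)/T_{D_2}$.
\item If $T_{D_2'}(\tau)=T_{D_2}$, then $p^{-1}(C)$ is a disjoint union of copies of $C$.
\end{enumerate}
Regularity and the hypothesis of (iii) both hold if $H^y$ is unipotent for some $y\in\supp D_2'$.
\end{theorem}

This contains \cite[Theorem 1.2]{KZ26b}, whose precise form is \cite[Theorems 4.12 and 4.14]{KZ26b}. The region \eqref{eq:cusp} includes the one used there (Remark~\ref{r:depth}), and we do not assume regularity over $D_2'$. Without any regularity, the same proof gives an exact count of incoming edges (Proposition~\ref{p:irregular}).

The tools are classical. The passage from $G(F)$ to $T(F)U(\AA)$ comes from Harder's reduction theory \cite{Har69,Har74}. It is the reason why an automorphic form agrees with its constant term far in the cusp \cite[\S I.2]{MW95}. For related descriptions of cusps of buildings and trees, see \cite{BL22,HK26}. Describing a covering by a permutation on each edge is the voltage construction of Gross and Tucker \cite{GT77}, which Lei and M\"uller applied to isogeny graphs with level structure \cite{LM23}. With Kashyap and Zveryk we share the use of Riemann--Roch along the height filtration of $U$, the calculation modulo the divisor that produces \eqref{eq:torus}, and the argument for unipotent $H^y$. Our contribution is to derive their theorem from the product decomposition \eqref{eq:product}. The proof assumes only Riemann--Roch, the adelic description of bundles, and basic facts on split reductive groups.

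\subsection*{Overview}

Section~\ref{s:notation} contains the definitions. In Section~\ref{s:adelic}, we describe the cusp by double cosets. In Section~\ref{s:covering}, we compute the stabilizers and prove Theorem~\ref{t:main}. Section~\ref{s:irregular}, which is not needed for the theorem, treats irregular ramification and an example for $\PGL_2$.

\section{Hecke graphs and notation}\label{s:notation}

We keep the notation of the introduction and add the following.
\begin{itemize}
\item For a closed point $y$, the completion $F_y$ has valuation $v_y$, ring of integers $\cO_y$ and uniformizer $\pi_y$. We put $\cO:=\prod_y\cO_y$. A superscript $x$, as in $\AA^x$ or $\cO^x$, means that the factor at $x$ is omitted.
\item $\Phi^+$ is the set of positive roots, $W$ is the Weyl group, $U_\alpha$ are the root subgroups, and $\fu\subset\fg$ are the Lie algebras of $U\subset G$.
\item For $E\in\{D,D_1,D_2,D_2'\}$, we put $\cO_E:=\prod_{y\in\supp E}\cO_y/\pi_y^{d_y}$, and $K(E)\subset G(\cO)$ is the preimage of $\cH(\cO_E)$.
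\item $K_x$ is the common $x$-component of the groups $K(D)\subset K(D_2)$.
\item $\mu$ is a dominant cocharacter of $T$. We fix elements $\xi_i\in G(F_x)\subset G(\AA)$ with
\[
K_x\,\mu(\pi_x)\,K_x=\bigsqcup_i\xi_iK_x.
\]
\end{itemize}

Let $E\in\{D,D_2\}$ and let $Q$ be a subgroup of $G(\AA)$. We make $Q\backslash G(\AA)/K(E)$ into a directed graph by choosing a representative $g$ of each vertex and drawing, for each $i$, an edge to the class of $g\xi_i$. Another choice of $g$ only renumbers these edges.

\begin{definition}
The {\bfseries Hecke graph} of level $E$ is $\Gamma_E:=G(F)\backslash G(\AA)/K(E)$. The {\bfseries forgetful map} $p:\Gamma_D\to\Gamma_{D_2}$ sends the class of $g$ to the class of $g$.
\end{definition}

\begin{definition}
A map $p$ of directed graphs is a {\bfseries covering} if it is surjective on vertices and, for every edge $e:w\to w'$ of the base, each vertex over $w$ is the source of exactly one edge over $e$, and each vertex over $w'$ is the target of exactly one edge over $e$.
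\end{definition}

Paths, loops and connected components are taken without regard to orientation. The {\bfseries monodromy} of a covering is the action of loops on a fiber by path lifting.

\section{The cusp on the adelic side}\label{s:adelic}

By the Iwasawa decomposition, every $g\in G(\AA)$ can be written as
\[
g=ut\kappa,\qquad u\in U(\AA),\quad t\in T(\AA),\quad\kappa\in G(\cO),
\]
with $t$ unique modulo $T(\cO)$. The element $ut$ defines a $B$-reduction of the bundle attached to $g$, together with a trivialization of it over $\cO$. In this trivialization, the level structure is described by the image $\tau$ of $\kappa$ modulo the divisor. The line bundle $\cL_\alpha$ has local lattices $\alpha(t_y)\cO_y\subset F_y$, so its degree is
\[
\deg_\alpha(g):=-\sum_y v_y(\alpha(t_y))\deg y.
\]
This function is right invariant under $G(\cO)$. It is left invariant under $T(F)U(\AA)$, because principal divisors have degree zero.

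\begin{definition}
An element $g\in G(\AA)$ is {\bfseries positive} if $\deg_\alpha(g)>0$ for all $\alpha\in\Phi^+$. It is {\bfseries deep} if the numbers $\deg_\alpha(g)$ satisfy \eqref{eq:cusp}.
\end{definition}

Deep elements are positive. Every $B$-bundle comes from an element of $B(\AA)$, so a vertex of $\Gamma_E$ lies in $\Gamma_E^\cusp$ exactly when it has a deep representative.

The next lemma collects three standard facts: a case of the uniqueness of the Harder--Narasimhan reduction \cite{Beh95}, approximation in $U$ as in \cite{Har74}, and a case of the convexity theorem \cite[\S4.4]{BT72}. We include the proofs.

\begin{lemma}\label{l:reduction}
Let $g=ut\kappa\in G(\AA)$.
\begin{enumerate}[label=(\roman*)]
\item If $\gamma\in G(F)$ and both $g$ and $\gamma g$ are positive, then $\gamma\in B(F)$.
\item If $g$ is deep, then $U(\AA)gK(D)=U(F)gK(D)$.
\item If $g$ is deep, then every $g\xi_i$ is positive.
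\end{enumerate}
\end{lemma}

\begin{proof}
\textit{(i).} Let $\cE$ be the vector bundle with generic fiber $\fg(F)$ and local lattices $\Ad(g_y)\fg(\cO_y)$. Let $\cU$ and $\cU'$ be its subbundles with generic fibers $\fu(F)$ and $\Ad(\gamma^{-1})\fu(F)$. Choose a complete $B$-stable flag in $\fg$ passing through $\fu$. Since $g$ is positive, it filters $\cE/\cU$ by line bundles of degree $\le0$. Since $\gamma g$ is positive, its translate by $\Ad(\gamma^{-1})$ filters $\cU'$ by line bundles of degree $>0$. Hence the map $\cU'\to\cE/\cU$ is zero, and $\gamma$ normalizes $\fu$. Only the identity of $W$ preserves $\Phi^+$, so the Bruhat decomposition gives $\gamma\in B(F)$.

\textit{(ii).} Put $I:=\ker(\cO\to\cO_D)$ and $N:=U(\AA)\cap(t\kappa)K(D)(t\kappa)^{-1}$. The group $\kappa K(D)\kappa^{-1}$ contains the kernel of $G(\cO)\to G(\cO_D)$, so $N$ contains the subgroup $\alpha(t)I$ of $U_\alpha(\AA)\simeq\AA$. By \eqref{eq:cusp} and Riemann--Roch,
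\[
\AA/(F+\alpha(t)I)=H^1(X,\cL_\alpha(-D))=0.
\]
Thus $U_\alpha(\AA)\subset U(F)N$ for all $\alpha\in\Phi^+$. List the positive roots $\alpha_1,\alpha_2,\ldots$ by nondecreasing height. The groups $U_j:=\prod_{l\ge j}U_{\alpha_l}$ are normal in $U$, so
\[
U_j(\AA)=U_{\alpha_j}(\AA)U_{j+1}(\AA)\subset U(F)\,U_{j+1}(\AA)\,N.
\]
Iterating gives $U(\AA)=U(F)N$. Therefore $U(\AA)gK(D)=U(F)t\kappa K(D)$, and this double coset contains $g$.

\textit{(iii).} Take an Iwasawa decomposition $\kappa_x\xi_i=u't'\kappa'$ in $G(F_x)$. Then
\[
\deg_\alpha(g\xi_i)=\deg_\alpha(g)-v_x(\alpha(t'))\deg x,
\]
so it suffices to show that $v_x(\alpha(t'))\le m_\alpha$. Consider the irreducible representation of $G$ whose highest weight lies in $W\alpha$, with a $k$-basis of weight vectors. Its weights include $-\alpha$ and lie in the convex hull of $W\alpha=-W\alpha$. Hence the matrix entries of $\mu(\pi_x)$ have valuation at least $-m_\alpha$. The same then holds for $u't'\in G(\cO_x)\mu(\pi_x)G(\cO_x)$, and $\alpha(t')^{-1}$ is one of its diagonal entries.
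\end{proof}

\begin{proposition}\label{p:model}
Let $E\in\{D,D_2\}$. Taking deep representatives identifies $\Gamma_E^\cusp$ with the full subgraph of
\[
T(F)U(\AA)\backslash G(\AA)/K(E)
\]
on the classes of deep elements, compatibly with the forgetful map.
\end{proposition}

\begin{proof}
For $g$ deep and $h$ positive, we have
\[
h\in G(F)\,g\,K(E)\iff h\in T(F)U(\AA)\,g\,K(E).
\]
The forward implication is Lemma~\ref{l:reduction}(i), and the backward one is Lemma~\ref{l:reduction}(ii). Taking $h$ deep identifies the vertices. Taking $h=g'\xi_i$ with $g'$ deep, as Lemma~\ref{l:reduction}(iii) allows, identifies the edges.
\end{proof}

\section{Coverings at the cusp}\label{s:covering}

\subsection{Product decomposition and fibers}\label{ss:product}

Separating $x$ from the other places gives
\begin{equation}\label{eq:product}
U(\AA)\backslash G(\AA)/K(E)=L\times Z_E,
\end{equation}
where
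\[
L:=U(F_x)\backslash G(F_x)/K_x,\qquad Z_E:=U(\AA^x)\backslash G(\AA^x)/K(E)^x.
\]
The elements $\xi_i$ make $L$ a directed graph, which is the same for $E=D$ and $E=D_2$. The group $T(F)$ acts on both factors by left multiplication, and we write $[\ell,z]$ for the orbit of $(\ell,z)$. By Proposition~\ref{p:model}, the following holds in the cusp.
\begin{itemize}
\item The vertices are the orbits $[\ell,z]$ of deep pairs.
\item The edges leaving $[\ell,z]$ are $[\ell,z]\to[\ell',z]$, one for each edge $\ell\to\ell'$ of $L$ with $(\ell',z)$ deep.
\item The map $p$ is induced by the surjection $\rho:Z_D\to Z_{D_2}$, which does not affect depth.
\end{itemize}

We also let $T(k)$ act on $Z_D$ by left multiplication at the places of $D_1$ only. This commutes with $T(F)$ and preserves depth, so it gives an action on $\Gamma_D^\cusp$. It replaces $\tau_y$ by $a\tau_y$ for $y\in\supp D_1$ and $a\in T(k)$. Up to $a\mapsto a^{-1}$, this is the action used in \cite{KZ26b}.

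\begin{lemma}\label{l:stabilizers}
Let $(\ell,z)\in L\times Z_{D_2}$ be the class of $ut\kappa$, and let $\tau$ be the reduction of $\kappa$. The stabilizers of $z$ and of $(\ell,z)$ in $T(F)$ are $T_{D_2'}(\tau)$ and $T_{D_2}(\tau)$, respectively.
\end{lemma}

\begin{proof}
The element $t$ commutes with $T(F)$ and normalizes $U(\AA)$, so we may assume that $ut=1$. Then $a\in T(F)$ fixes $z$ if and only if
\[
au'\in\kappa^xK(D_2)^x(\kappa^x)^{-1}\qquad\text{for some }u'\in U(\AA^x).
\]
Since $B(\AA^x)\cap G(\cO^x)=T(\cO^x)U(\cO^x)$, this forces $a\in T(\cO^x)$ and $u'\in U(\cO^x)$. A rational function with no zeros or poles outside $x$ is constant, because its divisor has degree zero. Hence $a\in T(k)$.

Now $K(D_2)^x$ is the preimage of $\cH(\cO_{D_2'})$, and $U(\cO^x)\to U(\cO_{D_2'})$ is onto. So the displayed condition says exactly that $a\in T_{D_2'}(\tau)$. The same computation with the place $x$ included gives the stabilizer of $(\ell,z)$.
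\end{proof}

\begin{corollary}\label{c:fiber}
Suppose that $(\ell,z)$ is deep, and put $\Omega:=\rho^{-1}(z)$. Then $\omega\mapsto[\ell,\omega]$ induces a bijection
\[
T_{D_2}(\tau)\backslash\Omega\simeq p^{-1}([\ell,z]).
\]
\end{corollary}

\begin{proof}
Every $T(F)$-orbit over $[\ell,z]$ meets $\{\ell\}\times\Omega$, and the intersection is one orbit of the stabilizer of $(\ell,z)$.
\end{proof}

\begin{remark}\label{r:fiber}
At a place $y$ of $D_1$, the points of $\Omega$ are represented by elements of $t_yG(\cO_y)$. Cancelling $t_y$ identifies $\Omega$ with $U(\cO_{D_1})\backslash G(\cO_{D_1})/\cH(\cO_{D_1})$ as a $T(k)$-set. After inversion in $G(\cO_{D_1})$, Corollary~\ref{c:fiber} becomes the fiber formula of \cite[Corollary 4.7]{KZ26b}.
\end{remark}

\subsection{Lifts of edges and loops}\label{ss:lifts}

\begin{proof}[Proof of Theorem~\ref{t:main}]
An edge does not change the $T(F)$-orbit of the second coordinate. We can therefore fix one $z\in Z_{D_2}$ and write every vertex of $C$ as $w=[\ell_w,z]$. Put $\Omega:=\rho^{-1}(z)$, and let $A$ and $S_w$ be the stabilizers of $z$ and $(\ell_w,z)$ in $T(F)$. By Lemma~\ref{l:stabilizers}, $A=T_{D_2'}(\tau)$. Since $A$ fixes $z$, it changes the points of $\Omega$ only at the places of $D_1$. Thus it acts on $\Omega$ by the $T(k)$-action defined above.

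An edge $e:w\to w'$ of $C$ comes from an edge $\ell_w\to\ell'$ of $L$ with $[\ell',z]=[\ell_{w'},z]$. This equality means that $a_e\ell'=\ell_{w'}$ for some $a_e\in A$, unique modulo $S_{w'}$. The same edge of $L$ gives the unique lift of $e$ starting at any vertex over $w$:
\begin{equation}\label{eq:lift}
[\ell_w,\omega]\longrightarrow[\ell',\omega]=[\ell_{w'},a_e\omega],\qquad\omega\in\Omega.
\end{equation}

By Lemma~\ref{l:stabilizers} and regularity, all the groups $S_w$ equal $S:=T_{D_2}$. So Corollary~\ref{c:fiber} identifies every fiber over $C$ with the nonempty set $S\backslash\Omega$. As $A$ is commutative, $A/S$ acts on this set. By \eqref{eq:lift}, the lifts of $e$ join the fibers over $w$ and $w'$ by the permutation $a_e$. This proves (i).

A loop $e_1^{\pm1}\cdots e_n^{\pm1}$ in $C$ acts on the fiber by $a_{e_1}^{\pm1}\cdots a_{e_n}^{\pm1}\in A/S$, which proves (ii). If $A=S$, then every $a_e$ acts trivially, so $p^{-1}(C)=C\times(S\backslash\Omega)$. This proves (iii).

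Finally, suppose that $H^y$ is unipotent for some $y\in\supp D_2'$. Let $\tau$ be arbitrary and $a\in T_{D_2'}(\tau)$. Reducing \eqref{eq:torus} modulo $\pi_y$ shows that $au$ is unipotent for some $u\in U(\cO_y/\pi_y)$. Its image $a$ under $B\to T$ is then unipotent, so $a=1$. Hence $T_{D_2}(\tau)\subset T_{D_2'}(\tau)=1$ for every $\tau$.
\end{proof}

\begin{remark}\label{r:depth}
The theorem passes to any full subgraph of $\Gamma_{D_2}^\cusp$ and its preimage. The results \cite[Theorems 4.12 and 4.14]{KZ26b} concern bundles whose Harder--Narasimhan reduction is a $B$-reduction with
\[
\deg\cL_\alpha>2g_X-2+n+\deg D+m_\alpha\deg x\qquad(\alpha\in\Phi^+),
\]
for a fixed $n\ge\deg D$. Here both graphs are taken over the same set of bundles, as surjectivity requires. If $D\ne0$, then $2g_X-2+n+\deg D\ge0$, so these bundles satisfy \eqref{eq:cusp}. If $D=0$, then $p$ is the identity. Thus both results follow from Theorem~\ref{t:main}.
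\end{remark}

\section{Computations for irregular ramification}\label{s:irregular}

Formula \eqref{eq:lift} was obtained before regularity was used. We keep the notation of Section~\ref{ss:lifts} and drop that assumption.

\begin{proposition}\label{p:irregular}
Suppose that $C$ has $m$ edges from $w$ to $w'$, and let $v=[\ell_{w'},\omega]$. Then the number of edges from $p^{-1}(w)$ to $v$ is
\[
m\cdot\frac{|S_{w'}\,\omega|}{|S_w\,\omega|}.
\]
\end{proposition}

\begin{proof}
There are $m\,|S_{w'}\omega|$ pairs $(e,\eta)$ consisting of an edge $e:w\to w'$ and a point $\eta\in\Omega$ with $a_e\eta\in S_{w'}\omega$. By \eqref{eq:lift}, the pairs with a given $\eta$ count the edges from $[\ell_w,\eta]$ to $v$. Each vertex $[\ell_w,\eta]$ is represented by $|S_w\eta|$ points of $\Omega$. If it contributes, then $\eta\in A\omega$, and so $|S_w\eta|=|S_w\omega|$ because $A$ is commutative.
\end{proof}

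\begin{example}
Take $G=\PGL_2$ and $X=\PP^1$ over $\FF_q$. Let $D_2=[x]$ and $D_1=[y]$ be rational points, with $H^x=T$ and $H^y=U$. By Remark~\ref{r:fiber} and the Bruhat decomposition, $A=T(k)$ acts freely on $\Omega=U(k)\backslash G(k)/U(k)$. If $\tau$ describes the level structure of $w$, then $S_w$ is the image of $B(k)\cap\tau T(k)\tau^{-1}$ in $T(k)$. This is $T(k)$ when $\tau T\tau^{-1}\subset B$, and is trivial otherwise. The ratio in Proposition~\ref{p:irregular} is therefore $q-1$, $1$ or $(q-1)^{-1}$. This accounts for \cite[Example 5.11]{KZ26b}, where edges of multiplicities $q$ and $q-1$ have $q(q-1)$ and $1$ lifts with a given target.
\end{example}

\end{document}
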